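\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\textsc{NP}}
\newcommand{\PSPACE}{\textsc{PSPACE}}
\newcommand{\SSP}{\textsc{SSP}}
\newcommand{\TSSP}{\textsc{3SSP}}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}

\title{\textbf{Searchlight Scheduling Is PSPACE-Complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Searchlight Scheduling Problem} asks whether stationary guards, each rotating a ray of light, can catch an arbitrarily fast intruder in a polygon, possibly with holes. Hardness was known only for variants in which the environment is 3-dimensional, or only part of it must be cleared.

We prove that the problem itself is strongly \PSPACE-complete, even when the guards occupy distinct vertices. In fact, it is \PSPACE-hard to tell searchable polygons from those in which no neighborhood of a given point can be cleared. We also obtain searchable polygons all of whose search schedules are exponentially long. Finally, we show that searching a whole polyhedron by rotating half-planes is strongly \PSPACE-hard, even in genus 0.
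\end{abstract}

\section{Introduction}
\subsubsection*{Previous work}
Sugihara, Suzuki and Yamashita~\cite{ssy} introduced the \textsc{Searchlight Scheduling Problem} (\SSP) in 1990. Finitely many guards stand at fixed points of a polygon, and each controls the direction of a ray. The question is whether the rays can be moved so that they hit every intruder. In a polygon without holes, boundary guards succeed as soon as they jointly see everything, by the \emph{one-way sweep strategy} of~\cite{ssy}. Obermeyer, Ganguli and Bullo~\cite{ogb} gave a complete algorithm for polygons with holes, and left open whether \SSP\ is \NP-hard and whether it is in \NP. As in~\cite{ogb,partial}, we allow holes.

Viglietta~\cite{poly} studied the analogous problem for polyhedra (\TSSP). He proved that it is strongly \NP-hard, and that it becomes strongly \PSPACE-hard if only a prescribed region has to be cleared. He asked whether \TSSP\ itself is \PSPACE-hard, what happens in genus 0, and whether \SSP\ is \NP-hard. In~\cite{partial} he showed that clearing a prescribed region of a polygon is \PSPACE-complete, which also places \SSP\ in \PSPACE. There he asked again about \SSP, and about the problem of clearing some neighborhood of a given point.

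Both reductions for partial searching use corners that no guard can see as permanent sources of contamination. As Viglietta points out, such corners are useless when everything has to be searched. To our knowledge, no hardness result for \SSP\ has been obtained since.

\subsubsection*{Our contribution}
We show that \SSP\ and its neighborhood version are strongly \PSPACE-complete, and that \TSSP\ is strongly \PSPACE-hard in genus 0.

The idea is to replace invisible corners by an escape route. Our polygon contains a chain of holes, called the \emph{spine}, which ends at the outer wall. A guard $\mu$ must at some point move its ray across the first hole of the chain. While it does so, the intruder can get from one side of the ray to the other through any gap in the spine. So all the gaps must be closed by other rays, and these requirements are the constraints of a \PSPACE-hard reconfiguration problem. Two recesses in the first hole enforce the initial and final conditions. The main difficulty is to make the rest of the polygon searchable without creating guards that could bypass the constraints. We use just one additional guard, which is itself needed to close a gap.

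Several tools are borrowed. Constraint logic and its crossover are due to Hearn and Demaine~\cite{ncl}. Encoding edge orientations by searchlights, and serializing their simultaneous motions, come from~\cite{poly,partial}. Our sweeps pause at shadows in the manner of~\cite{ssy}.

Section~\ref{model} gives the definitions and Section~\ref{basic} two preliminary lemmas. Section~\ref{complexity} contains the reduction. Section~\ref{consequences} treats long schedules and polyhedra, and Section~\ref{conclusions} lists what remains open.

\section{Model definition}\label{model}
\subsubsection*{Searchlight scheduling}
A \emph{polygon} $P$ is a closed simple polygon minus the interiors of finitely many \emph{holes}, which are pairwise disjoint closed simple polygons in its interior. A \emph{guard} is a point of $P$.

\begin{definition}[Beam]
The \emph{beam} of a guard in a given direction is the longest segment in $P$ that starts at the guard in that direction. Its points are \emph{lit}.
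\end{definition}
A beam may touch the boundary, run along it, or be a single point.

\begin{definition}[Schedule, intruder]
A \emph{schedule} gives every guard a direction that depends continuously on the time $\tau\in[0,T]$. An \emph{intruder} is a continuous function $[0,T]\to P$ whose value at each time is unlit at that time. The schedule \emph{clears} a set if no intruder ends in it.
\end{definition}

\begin{definition}[\SSP]
A \emph{search schedule} is a schedule that clears $P$. \emph{\SSP} asks whether a given polygon with a given set of guards has one.
\end{definition}

A problem is \emph{strongly} hard if it remains hard when all coordinates are rationals with polynomially bounded numerators and denominators.

We use two simple facts. First, intruders remain intruders when time is reversed. Second, since $P$ is closed, a compact set that is unlit at some time is unlit at all nearby times. So the intruder can traverse any path that is momentarily unlit.

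\subsubsection*{Constraint machines}
We use the following form of nondeterministic constraint logic~\cite{ncl}.

\begin{definition}[Machine]
A \emph{machine} is a graph with three kinds of vertices, which constrain the orientations of its edges.
\begin{itemize}
\item There is one \emph{root}. It has two edges, $s$ and $t$, and no constraint.
\item An \emph{OR vertex} has degree 2 or 3. At least one of its edges must point to it.
\item An \emph{AND vertex} has one \emph{output} edge and two \emph{input} edges. The output, or both inputs, must point to it.
\end{itemize}
An orientation is \emph{legal} if it satisfies all constraints. A \emph{move} reverses one edge. A \emph{run} is a sequence of legal orientations, related by moves, such that $s$ points to the root in the first and $t$ points to the root in the last.
\end{definition}

\begin{definition}[Linear machine]\label{linear}
A machine is \emph{linear} if its vertices are $0,\dots,m$, with root $0$, and its edges are classified as \emph{upper} or \emph{lower} so that the following hold.
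\begin{enumerate}
\item Two edges of the same class have distinct left endpoints and distinct right endpoints. They are never of the form $\{i,j\}$, $\{i',j'\}$ with $i<i'<j<j'$.
\item At an AND vertex $j$, the output is an upper edge with right endpoint $j$. The inputs are an upper and a lower edge, both with left endpoint $j$.
\item The edge $s=\{0,1\}$ is lower and $t=\{0,2\}$ is upper. Vertices $1$ and $2$ are OR vertices of degree 2, and both edges at $1$ are lower.
\end{enumerate}
\end{definition}

\section{Basic results}\label{basic}
\subsubsection*{Sweeping a region}
\begin{lemma}\label{sweep}
Suppose that a guard $g$ turns monotonically by less than $2\pi$, lighting each point of a closed set $R\subseteq P$ at some time. If the boundary of $R$ relative to $P$ is covered by stationary beams and by the final beam of $g$, then no intruder is in $R$ at the end of the motion. If it is covered by stationary beams and by the initial beam of $g$, then no intruder is in $R$ at the start.
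\end{lemma}
\begin{proof}
Take an intruder who ends in $R$, and the longest final time interval that he spends in $R$. This interval begins either at the start of the motion, or with the intruder on the segment that will be the final beam. So his direction from $g$ is at first not behind that of the beam, and at the end not ahead of it. The two directions agree at some time, and then he is lit, because $g$ sees all of $R$. The second claim follows by reversing time.
\end{proof}

\subsubsection*{Hardness of linear machines}
The \emph{solution graph} of a formula has the satisfying assignments as vertices, two being adjacent if they differ in one variable. Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{gkmp} proved that it is \PSPACE-complete to decide whether two given solutions of a 3-CNF formula are connected in this graph. They also gave 3-CNF formulas with $k$ variables having two connected solutions at distance $2^{k^{\Omega(1)}}$.

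\begin{lemma}\label{machines}
Given solutions $A$ and $B$ of a 3-CNF formula, one can compute in polynomial time a linear machine that has a run if and only if $A$ and $B$ are connected. The number of moves in any run is at least the distance from $A$ to $B$.
\end{lemma}
\begin{proof}
We build a machine, make it planar, and then make it linear. The first two steps follow~\cite{ncl}.

\paragraph{A machine.}
Machines can express monotone circuits. Call a wire \emph{active} if its edge points forward. Then an OR vertex of degree 3 is a disjunction, and an AND vertex is a conjunction or, when entered through its output edge, a fan-out. A wire can be active only if its value is true. Conversely, all true wires can be activated in topological order.

Discard tautological clauses, and repeat literals so that each clause has three. Represent each variable by an edge, whose two directions activate its two literals. Fan the literals out to one OR vertex per clause, and to two conjunctions that test for $A$ and for $B$. The results of these conjunctions are $s$ and $t$. To ensure that every literal is used at least twice, add dummy wires, each ending on its own triangle of OR vertices. These triangles can stay cyclically oriented.

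Every legal orientation encodes a solution, so a run gives a walk from $A$ to $B$ that is no longer than the run. Conversely, to follow an edge of the solution graph, deactivate the wires that become false in reverse topological order, reverse the variable's edge, and activate the wires that become true.

\paragraph{Planarity.}
Two operations preserve the existence of a run, and cannot shorten the shortest run. The first is subdividing an edge by an OR vertex of degree 2. Indeed, a move can be performed on the two halves in turn, starting at the head. In the other direction, orient the edge like a fixed one of its halves.

For the second, we temporarily allow vertices with other constraints, monotone in the set of inward edges. A plane subgraph with dangling edges \emph{realizes} a constraint if, for each orientation of the dangling edges, the legal orientations of the inner edges are connected by moves, and exist exactly when the constraint holds. We may replace a vertex by a realization of its constraint. Runs clearly project. They also lift: before turning a dangling edge outward, bring the inner edges to an orientation that will remain legal.

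Let $a,c,b,d$ be dangling edges in cyclic order, each regarded as true when it points inward. We realize three constraints.
\begin{itemize}
\item $C_1$: at least two of the four are true. Compute $a\vee c$, $c\vee b$, $b\vee d$, $d\vee a$, and feed every two cyclically consecutive results to an OR vertex of degree 2.
\item $C_2=(c\wedge d)\vee((c\vee d)\wedge(a\vee b))$. Join two $C_1$ vertices by an edge, attach $a$ to one and $b$ to the other, and fan each of $c,d$ out to both.
\item $C_3=(a\vee b)\wedge(c\vee d)$. Take two $C_2$ vertices, identify the edge $d$ of the first with the edge $c$ of the second, and fan each of $a,b$ out to both.
\end{itemize}
The connectivity requirement holds in each case: once all possible wires are activated, at most one edge remains undetermined. A $C_3$ vertex acts as two crossing subdivided edges. So we can draw the machine, put a $C_3$ vertex at each crossing, and substitute three times.

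\paragraph{Linearity.}
Subdivide to make the graph simple. Take a planar straight-line drawing with distinct abscissas and the root leftmost~\cite{fpp}. Translate each vertical line, by an amount that is piecewise linear in the abscissa, to bring all vertices to the horizontal axis. After a perturbation, the edges cross the axis transversally, polynomially many times.

Redraw a small disk around each vertex of degree 3. Choose points $w_1<\dots<w_5$ on the axis, with the vertex at $w_2$. One edge, the output if there is one, begins with an upper arc to $w_1$. Another begins with an upper arc to $w_3$, followed by a lower arc to $w_4$. The third begins with a lower arc to $w_5$. Let them cross the axis at $w_1,w_4,w_5$, and join them to the old edges, crossing the axis a bounded number of times. Both cyclic orders are available, because the last two edges are interchangeable.

Reflect the initial drawing if needed, so that $s$ leaves the root below $t$. Near the root, let $s$ begin with a lower arc, touch the axis and continue below it. Let $t$ begin with an upper arc over this point and then cross the axis. Finally, subdivide all edges wherever they meet the axis. Disjoint curves in a half-plane cannot have interleaving endpoints, so Definition~\ref{linear} is satisfied.
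\end{proof}

\section{Complexity of searchability}\label{complexity}
Fix a linear machine with vertices $0,\dots,m$. We build a polygon with one \emph{edge guard} for each edge, and two more guards $\mu$ and $\alpha$ (see Figure~\ref{overview}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.95cm,y=0.42cm,hole/.style={fill=black!30,draw}]
\path[hole] (-5,-3)--(-3,-3)--(-5,-5);
\path[hole] (0,0)--(-1.2,0)--(-1.2,-1.2)--cycle;
\foreach \k in {2,4,6} {\path[hole] (\k,0)--(\k-1.65,0.9)--(\k-1.65,-0.9)--cycle;}
\draw[very thick] (6.35,-3)--(6.35,3);
\draw[thick] (-5,-5) node[left]{from $\alpha$} -- (0.35,0.35);
\draw[thick] (-5,3.2) node[left]{from $\mu$} -- (-1.2,-0.6);
\draw[dashed] (-1.2,-0.2)--(-4,8) node[left]{$g_t$} --(4.35,-0.35);
\draw[dashed] (-1.2,-1)--(-2,-4) node[below]{$g_s$} --(2.35,0.35);
\node at (-4.4,-2.2) {$W$}; \node at (-0.6,0.8) {$K_0$};
\node at (0.9,1.5) {$K_1$}; \node at (3,-1.6) {$K_2$}; \node at (5,-1.6) {$\cdots$};
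\end{tikzpicture}
\caption{The spine in the coordinates $(x,y)$, not to scale. Only the edge guards of $s$ and $t$ are shown, each with its two lines of sight.}\label{overview}
\end{figure}

\subsection{Building blocks}
\subsubsection*{Coordinates}
In the plane with coordinates $(X,Y)$, let the outer polygon $Q$ have vertices $(0,1)$, $(-1,-2)$, $(\frac1{10},-2)$, $(\frac1{10},1)$. Put $\mu=(0,1)$ and $\alpha=(0,-1)$. Let $L=1000$ and $M=mL+13$. On the half-plane $X>0$ we use the coordinates $(x,y)$ defined by
\[X=\frac1{M-x},\qquad Y=\frac y{M-x}.\]
This change is projective, so it preserves segments. From now on, points and slopes refer to $(x,y)$. We also write
\[u=x+y,\qquad v=x+\tfrac y2,\qquad \ub=x-y,\qquad \vb=x-\tfrac y2.\]
The rays from $\mu$ into $X>0$ are the lines $u=c$, traversed from left to right. Those from $\alpha$ are the lines $\ub=c$. The right side of $Q$ lies on $x=mL+3$ and its top side on $u=M$. All points with $x<mL+3$ and $x+|y|<M$ are interior to $Q$.

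The first hole $W$ is the closure of the set $x\le y\le -M$. It is a triangle with a vertex at $\alpha$ and a side on $X=0$. Because of $W$, every beam of $\alpha$ lies in $X\le0$ or on a line $\ub=c$ with $c\ge0$.

\subsubsection*{Edge guards}
Vertex $j$ of the machine is represented by $p_j=(jL,0)$. The guard of an upper edge $\{i,j\}$, with $i<j$, is placed at $(u,v)=(jL+1,\,iL)$. The line from it to $p_i$ has slope $-2$. The line from it to $p_j$ has slope $-1-\delta$, where $\delta=1/(2(j-i)L+1)$.

The guard of a lower edge is placed symmetrically, at $(\ub,\vb)=(jL+1,\,iL)$. The only exception is the guard $g_s$ of $s$, which is placed at $(\ub,\vb)=(L-1,0)$. Thus $g_s=(-999,-1998)$, and the line from $g_s$ to $p_1$ has slope slightly less than 1. The guard of $t$ is $g_t=(-2001,4002)$. We call a guard upper, lower, an input or an output, after its edge.

\subsubsection*{The spine}
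The spine consists of the following holes.
\begin{itemize}
\item For $1\le j\le m$, the triangle $K_j$ with vertices $p_j$ and $p_{j-1}+(3,\pm8)$. We also write $K_{m+1}$ for the right side of $Q$.
\item For each AND vertex $j$, an \emph{island}. This is the triangle with vertices $p_j+(1,-\frac52)$, $r_j=p_j+(1,-1-\delta)$ and $q_j=p_j+(2,-2-2\delta)$, where $\delta$ is that of the output edge. So the output guard is collinear with $p_j$, $r_j$ and $q_j$ (see Figure~\ref{details}).
\item The triangle $K_0$ with vertices $(0,0)$, $(-20,0)$, $(-20,-20)$, minus two triangular \emph{recesses}, one for $g_s$ and one for $g_t$. Their bases lie on $x=-20$, with $-16\le y\le-15$ for $g_s$ and $-4\le y\le-3$ for $g_t$. Each apex lies on $x=-19$, on the line from the guard through the midpoint of the base.
\end{itemize}
The apexes are $z_s\approx(-19,-13.5)$ and $z_t\approx(-19,-5.5)$. The guard $\mu$ cannot see the corner $u>-35$ of the first recess, which contains $z_s$. Nor can it see the corner $u<-24$ of the second, which contains $z_t$.

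\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7,hole/.style={fill=black!30,draw}]
\path[hole] (-3,0.25)--(0,0)--(-3,-0.25);
\path[hole] (1,-1)--(2,-2)--(1,-2.5)--cycle;
\path[hole] (3.5,2)--(3,2)--(3,-4)--(3.5,-4);
\draw[dashed] (-2,2) node[left]{output} --(3,-3);
\draw[dashed] (-1,2) node[above right]{upper input} --(1,-2);
\draw[dashed] (1,-4) node[left]{lower input} --(3,0);
\node at (-0.3,-0.6) {$p_j$}; \node at (2.55,-1.9) {$q_j$};
\end{tikzpicture}\qquad\qquad
\begin{tikzpicture}[scale=0.75,hole/.style={fill=black!30,draw}]
\path[hole] (0,0)--(-1,0)--(-1,-0.8)--(1,-0.8)--(1,2)--cycle;
\path[hole] (-0.5,0.1)--(-1,0.2)--(-1,4)--(-0.5,2)--cycle;
\draw[dashed] (-3.5,0)--(0,0)--(-3.5,0.7);
\draw[dashed] (-1.25,5)--(0,0)--(2.5,5);
\fill (0,0) circle (2.5pt);
\node at (-2,2) {needle}; \node at (1.8,0) {hood};
\end{tikzpicture}
\caption{Left: an AND vertex and its island. Right: an upper guard with its windows and shield, in the coordinates $(u,v)$ and not to scale.}\label{details}
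\end{figure}

\subsubsection*{Windows and shields}
Each edge guard has a \emph{window} at each endpoint $j$ of its edge. This is the closed angle under which it sees two points, normally $p_j$ and $p_j+(3,7)$ for an upper guard, and $p_j$ and $p_j+(3,-7)$ for a lower guard. The exceptions are as follows.
\begin{itemize}
\item For the upper input of an AND vertex $j$, the points are $p_j$ and $r_j$.
\item For the lower input of an AND vertex $j$, they are $q_j$ and $p_j+(3,-7)$.
\item For $g_s$ at vertex 1, they are $p_1-(2,0)$ and $p_1$.
\item At vertex 0, they are the endpoints of the base of the guard's recess.
\end{itemize}
A guard is \emph{at $j$} when its direction lies in its window at $j$. It is \emph{idle} when it is at neither endpoint. Its \emph{cone at $j$} is the union of its beams in that window.

Two more holes confine the view of each edge guard $g$. We describe them for an upper guard; for a lower one, use $\ub,\vb$. In the coordinates $(u,v)$, the two windows point roughly in the directions $(-1,0)$ and $(0,1)$. Let $\Sigma$ be the convex sector with apex $g$ that they span. Let the \emph{strip} of $g$ be the set where $|u-u(g)|\le\frac12$ and $v\ge v(g)-\frac12$.
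\begin{itemize}
\item The \emph{hood} is the closure of the strip minus $\Sigma$. It is a pentagon with a vertex at $g$.
\item The \emph{needle} is the part of the closed sector between the two windows where $-\frac12\le u-u(g)\le-\frac14$.
\end{itemize}
Both are bounded, because the sides of the window at the right endpoint $j$ leave the strip on opposite sides, no later than about halfway to $p_j$. The \emph{shield} of $g$ is the convex hull of its hood and needle. It contains the beam of $g$ whenever $g$ is idle.

This completes the polygon $P$. It has $O(m)$ vertices, and the guards occupy distinct vertices. Each coordinate is obtained from integers of size $O(m)$ by a bounded number of arithmetic operations, so its numerator and denominator are polynomially bounded.

\subsubsection*{Separation}
The \emph{legs} of an upper edge $\{i,j\}$, with $i<j$, are the segments from the point $(u,v)=(jL,iL)$ to $p_i$ and to $p_j$. The beams in a window are stopped by the spine or by $K_{m+1}$, within distance 30 of the corresponding $p_i$ or $p_j$, in the maximum norm of $(u,v)$. Hence, in that norm:
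\begin{itemize}
\item[$(*)$] each cone lies within distance 30 of its leg, and the shield lies within distance 30 of the half of the leg to $p_j$ that is farther from $p_j$.
\end{itemize}
The same holds for lower edges, with $\ub,\vb$.

\begin{lemma}\label{separation}
The holes are pairwise disjoint and interior to $Q$. Moreover:
\begin{enumerate}
\item A shield meets no other shield and no cone of another guard. Cones of different guards at different vertices are disjoint.
\item Outside its own shield, a cone at $j\ge1$ meets the boundary of $P$ only in $K_j$, $K_{j+1}$ and the island of $j$. A cone at $0$ meets it only in $K_0$.
\item At an AND vertex $j$, the cone of the upper input misses $K_{j+1}$, and that of the lower input misses $K_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the coordinates $(u,v)$, upper legs are axis-parallel segments with endpoints on a grid of side $L$. By the first condition of Definition~\ref{linear}, legs of different upper edges can meet only at a common endpoint $p_j$, where they are perpendicular. Otherwise they are at distance at least $L$. The half-legs in $(*)$ are therefore at distance at least $L/2$ from the legs of other upper edges. This proves the first item for two upper guards, and symmetrically for two lower ones.

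Upper cones have $y\ge-8$, lower cones have $y\le8$, and shields have $|y|>L/2$. By $(*)$, a point of a cone at $j$ with $|y|\le20$ has $|x-jL|\le50$. The spine lies in $|y|\le20$. All cones, shields and spine holes have $x>-M$ and $x+|y|<M$, so they avoid $W$ and all sides of $Q$ but the right one. These facts give the rest of the first two items, and the claim on the holes.

Finally, the beams of an upper input end on the vertical side of the island. Those of a lower input lie on or below a line through $q_j$ with slope between $1.99$ and $2$, and $K_j$ lies above this line.
\end{proof}

\subsection{Positive instances}
\subsubsection*{Barriers}
An OR vertex $j$ has one \emph{gap}, whose \emph{tip} is $p_j$ and whose \emph{wall} is the vertical side of $K_{j+1}$. An AND vertex has two gaps: from the tip $p_j$ to the vertical side of the island, and from the tip $q_j$ to that of $K_{j+1}$. A \emph{bar} is a part of a beam that joins the tip of a gap to its wall.

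A guard \emph{rests} at $j\ge1$ when it aims at $p_j$, or at $q_j$ if it is the lower input of $j$. At an OR vertex, every resting guard provides a bar. At an AND vertex, the output provides bars for both gaps, the upper input for the first gap, and the lower input for the second. Bars of upper guards have slopes in $[-2,-1)$. Bars of lower guards other than $g_s$ have slopes in $(1,2]$.

Suppose that the guards rest at the heads of their edges in a legal orientation, those whose head is the root being unused. Then every gap has a bar. Choose one in each gap, and say that its guard \emph{holds} it. Let $\alpha$ aim at $p_0$. Its beam runs along $W$ and $K_0$, and ends at $(3,3)\in K_1$. This beam, the hole $W$, the spine and the chosen bars form a \emph{barrier}. It divides the part of $P$ in $X>0$ into a region \emph{above} and a region \emph{below}.

\begin{lemma}\label{handover}
Suppose that $g$ holds a bar, and another resting guard $g'$ provides a bar for the same gap. Then $g'$ can take the gap over in such a way that an intruder above the old barrier ends above the new one. The other bars are not disturbed.
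\end{lemma}
\begin{proof}
If the new bar is the lower of the two, there is nothing to do. Otherwise, let $\Delta$ be the triangle enclosed by the two bars and the wall.

Suppose that $g'$ is a lower guard. It is not $g_s$, whose bar is the lower one at vertex 1. So $\Delta$ lies in the cone of $g'$. Turn $g'$ to the other end of its window and back, while $g$ stays. By Lemma~\ref{sweep}, the intruder is not in $\Delta$ afterwards.

Suppose that $g'$ is an upper guard. Then so is $g$, because its bar has smaller slope, and $\Delta$ lies in the cone of $g$. Turn $g$ across its window, while $g'$ stays. By the second part of Lemma~\ref{sweep}, the intruder was not in $\Delta$. So he was already above the new barrier, and remains there.

Only an output guard can hold two bars. It does not move in these procedures, since its bar is the higher one in the first gap and the lower one in the second.
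\end{proof}

\subsubsection*{Search strategy}
\begin{lemma}\label{positive}
If the machine has a run, then $P$ has a search schedule.
\end{lemma}
\begin{proof}
In the \emph{initial position}, $\mu$ points down along $X=0$, and the other guards form a barrier for the first orientation of the run. We give two motions starting from this position. One catches every intruder above the barrier, and the other catches every intruder below it.

\paragraph{Shadows.}
A point above a barrier is visible to $\mu$ unless it lies in one of the following \emph{shadows}.
\begin{itemize}
\item[(a)] The hidden corners of the recesses, cut off by the lines $u=-35$ and $u=-24$.
\item[(b)] For each $j\ge1$, the part of the slab $jL\le x\le jL+3$ that is above the barrier and below the line $u=jL$.
\item[(c)] For each upper guard, the part of its strip behind the hood, up to the spine or $K_{m+1}$.
\end{itemize}
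To see this, fill in (a) and (b), and follow the upper outline of the barrier from left to right. Its slopes are at least $-1$ and its vertical steps go up, so $u$ never decreases. Thus only an upper shield can block a ray from $\mu$ to a point above the outline.

\paragraph{Upper sweep.}
Turn $\mu$ so that its beam lies on $u=c$, with $c$ increasing from $-\infty$ to $M$. Make the following pauses, in the order in which they are reached.
\begin{enumerate}
\item At $c=-35$, the guard $g_s$ holds no bar, since $s$ points to the root. It turns across its window at 0, clearing the hidden corner of its recess by Lemma~\ref{sweep}.

\item At $c=-30$, perform the run. Before an edge is turned away from a vertex $j\ge1$, each gap of $j$ has a bar from another guard, because the next orientation is legal. Apply Lemma~\ref{handover}, and then send the guard to the other endpoint.

\item At $c=-24$, the edge $t$ points to the root, and $g_t$ clears the hidden corner of its recess.

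\item At $c=jL$, for $j\ge1$, treat the shadow of type (b). If $j$ is an AND vertex, first hand both gaps to its output guard. This guard is available, because it was released from any bar at its left endpoint in an earlier pause. Now the shadow is either empty, or a triangle between the beam of $\mu$ and that of an upper guard resting at $j$. This guard turns across its window. By the second part of Lemma~\ref{sweep}, no intruder is in the triangle. The segment of $u=jL$ in the slab replaces its bar or bars in the barrier, and the guard is released.

\item At $c=u(g)-\frac12$, for each upper guard $g$, treat the shadow of type (c). Both endpoints of its edge have been passed, so $g$ holds no bar. Let $R$ be the set of points with $u\ge c$ that $g$ sees; it contains the shadow. Turn $g$ across all of $\Sigma$, starting with the window at its left endpoint. The relative boundary of $R$ is covered by the final beam of $g$ and by the beam of $\mu$, which runs along the hood and the needle. So $R$ is cleared, by Lemma~\ref{sweep}. Keep $g$ fixed until $\mu$ has passed the strip.
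\end{enumerate}

Between pauses, the following invariant holds: the intruder is above the barrier and outside the treated shadows, and he is either in an untreated shadow or at a point with $u>c$. Indeed, outside the shadows the line $u=c$ is lit, so he cannot reach it there. Leaving an untreated shadow puts him at a point with $u>c$, because its pause is yet to come. To enter a treated shadow, or cross a segment added to the barrier in Step~4, he would have to cross a line that $\mu$ has already reached. The only other way in is the far side of a strip, and this lies in $R$, which $g$ seals until $\mu$ has passed it.

When $c=M$, all shadows are treated and no point has $u>c$. Hence no intruder starts above the barrier.

\paragraph{Lower sweep.}
Start again from the initial position, and keep $\mu$ fixed. Turn $\alpha$ through the lines $\ub=c$, with $c$ increasing from 0, until it points down along $X=0$. The lower outline of the barrier has downward vertical steps, and slopes at most 1 except on bars of lower guards. (The lower side of an island has slope less than $\frac12$.) So there are two kinds of shadows.

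The first is the triangle between a bar held by a lower guard and the line of slope 1 through its tip. It is treated when $\alpha$ aims at the tip: the guard turns across its window and is released, as in Step~4. The second lies in the strip of a lower guard, and is treated as in Step~5. By then that guard has been released, except that the strip of $g_s$ comes just before $p_1$. This is harmless, since $g_s$ holds no bar in the initial position. The same invariant, with $\ub$ for $u$, shows that no intruder starts below the barrier.

\paragraph{The schedule.}
First $\mu$ sweeps the triangle $Q\cap\{X\le0\}$ and stops pointing down. This confines the intruder to $X>0$. Next, the other guards go to the final position of the lower sweep, and perform that sweep backwards. They arrive at the initial position, and by time reversal the intruder is not below the barrier. The upper sweep completes the search.
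\end{proof}

\subsection{Negative instances}
At any time, orient an edge toward $j$ if its guard is at $j$, and leave it unoriented if its guard is idle. Call the time \emph{legal} if the oriented edges suffice to satisfy every constraint.

We need Janiszewski's theorem (see~\cite[Chapter~1]{pommerenke}): if two closed subsets of the sphere have connected intersection, and neither separates two given points, then their union does not separate them.

\begin{lemma}\label{negative}
If a schedule clears a neighborhood of $\mu$, then there is an interval of legal times during which each of $g_s$ and $g_t$ is at $0$ at least once.
\end{lemma}
\begin{proof}
Suppose that there is no such interval. For any $N\ge100$, let $Z$ be the segment where $x=-N$ and $-38\le u\le-21$. We construct an intruder who ends on $Z$. This suffices, because $Z$ tends to $\mu$ as $N$ grows.

On $Z$ we have $v<-60$, $y>8$ and $\ub<0$. By $(*)$, only $\mu$ can light a point of $Z$. A \emph{passage} is a minimal time interval that begins with $\mu$ aiming at one endpoint of $Z$, and ends with $\mu$ aiming at the other. By uniform continuity there are finitely many passages. The intruder can wait at the endpoints of $Z$, provided that during each passage he moves from the endpoint that is about to be lit to the opposite one.

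Fix a passage. If $\mu$ turns the long way around, the intruder walks along $Z$. Otherwise the beam of $\mu$ stays on the lines $u=c$ with $-38\le c\le-21$. It ends on $K_0$, and lies in the region where $u<0$ and $\ub<0$. No beam of $\alpha$ enters this region, and by $(*)$ neither does any shield, or any cone except the two at 0. By our assumption, one of three cases occurs.

\paragraph{The guard $g_s$ is never at $0$.}
Consider the path that follows $u=-35.5$ from $Z$ to the base of the recess of $g_s$, and then goes straight to $z_s$. It lies in the same region, and has $u<-32$, so it misses the cone of $g_t$. Thus only $\mu$ can light it during the passage. At the start and at the end of the passage, $\mu$ does not light it either. The intruder goes along $Z$ and this path to $z_s$ at the start. He waits there, hidden from $\mu$, and goes to the opposite endpoint of $Z$ just before the end.

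\paragraph{The guard $g_t$ is never at $0$.}
The intruder does the same with the line $u=-23.5$ and the apex $z_t$. This path has $y>-6$, while the cone of $g_s$ at 0 has $y<-13$.

\paragraph{Some time is not legal.}
Windows are closed, so we can choose such a time in the interior of the passage. We show that the endpoints of $Z$ are then joined by an unlit path.

If the beam of $\alpha$ lies on a line $\ub=c'$ with $0\le c'<L$, let $j\ge1$ be a vertex whose constraint fails. Otherwise let $j=0$. Cut the beam of $\mu$ into three consecutive segments $\beta_1,\beta_2,\beta_3$, starting from $\mu$, where $\beta_2$ is very short and contains the crossing with $Z$ in its interior. Let $E$ be the union of:
\begin{itemize}
\item $\beta_3$, the holes $K_0,\dots,K_j$, and the islands of the vertices up to $j$;
\item the beams and shields of the guards that are at vertices up to $j$, and those of $g_s$ if it is idle;
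\item $W$ and the beam of $\alpha$, if $j\ge1$.
\end{itemize}
There is one exception: if $j$ is an AND vertex and its lower input is at $j$, we omit that guard and the island of $j$. Let $F$ be the union of $\beta_1$, the closed exterior of $Q$ on the sphere, and all remaining holes, shields and beams of guards other than $\mu$.

We claim that $E\cap F=\emptyset$. By Lemma~\ref{separation}, an edge guard could connect the two sets only at vertex $j$. If $j=0$, the cones there reach no spine hole but $K_0$. If $j\ge1$, then either no guard is at $j$, or $j$ is an AND vertex and the only guard there is one input. The third item of Lemma~\ref{separation} handles this case. The beam of $\mu$ meets no edge guard's beam except those at 0, and it meets these only in $\beta_3$.

It remains to consider $\alpha$. If $j\ge1$, its beam ends on $K_1$ or on the hood of $g_s$, and satisfies $x<L$, $\ub<L$ and $u<L+3$. On the other hand, the spine holes in $F$ have $x>L$. By $(*)$, the shields and edge guards' beams in $F$ have $u\ge2L-30$ or $\ub\ge2L-30$. If $j=0$, then $E$ lies in the region where $X>0$ and $\ub<L$, which the beam of $\alpha$ avoids. Here we use the exceptional position of $g_s$, whose shield has $\ub\le L-\frac12$. This proves the claim.

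The segment $Z$ misses $E$ and $F$, so neither set separates its endpoints. Nor does the segment $\beta_2$, which meets each of $E$ and $F$ in a single point. Applying Janiszewski's theorem twice, we find that $E\cup\beta_2\cup F$ does not separate them. The complement of this set is an open, unlit subset of $P$. So it contains the required path.
\end{proof}

\subsection{Reduction}
\begin{theorem}\label{main}
\SSP\ is strongly \PSPACE-complete, even if the guards occupy distinct vertices of the polygon. Moreover, it is strongly \PSPACE-hard to distinguish searchable instances from those in which no neighborhood of a given point can be cleared.
\end{theorem}
\begin{proof}
Membership of \SSP\ in \PSPACE\ is proved in~\cite{partial}, using~\cite{ogb}. For hardness, apply our construction to the machine of Lemma~\ref{machines}. This takes polynomial time and produces polynomially bounded numbers. If the machine has a run, $P$ is searchable by Lemma~\ref{positive}.

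Conversely, suppose that a schedule clears a neighborhood of $\mu$, and take the interval given by Lemma~\ref{negative}. We serialize it, as in~\cite{poly}. Choose in it a monotone sequence of times $\tau_0,\dots,\tau_k$, possibly decreasing, with $g_s$ at 0 at time $\tau_0$ and $g_t$ at 0 at time $\tau_k$. Take the times so close that no guard is at different vertices at two consecutive times.

Begin with any orientation that agrees with the guards at time $\tau_0$. For $i=1,\dots,k$, reverse one by one the edges that disagree with their guards at time $\tau_i$. These guards were idle at time $\tau_{i-1}$. So the edges that satisfied the constraints at time $\tau_{i-1}$ are untouched, and every intermediate orientation is legal. This is a run.
\end{proof}

Clearing some neighborhood of a given point is also in \PSPACE~\cite{partial}, so that problem is strongly \PSPACE-complete as well.

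\section{Consequences}\label{consequences}
\subsubsection*{Search time}
\begin{corollary}
For infinitely many $n$, there is a searchable polygon with $n$ vertices and vertex guards in which every search schedule turns the beams by a total angle of $2^{n^{\Omega(1)}}$. With bounded angular speed, the search time is $2^{n^{\Omega(1)}}$ as well.
\end{corollary}
\begin{proof}
Start from two connected solutions at exponential distance~\cite{gkmp}. By Lemma~\ref{machines}, every run has $2^{n^{\Omega(1)}}$ moves. Consider the run extracted from a search schedule in the proof of Theorem~\ref{main}. Each reversal of an edge, except possibly the first, corresponds to a separate trip of its guard from one window to the other. The angle between these windows is at least $n^{-O(1)}$, because the coordinates have polynomially bounded numerators and denominators. The claim on time follows, since there are at most $n$ guards.
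\end{proof}

\subsubsection*{Polyhedra}
In \TSSP~\cite{poly}, a guard is an open segment on the boundary of a polyhedron. It rotates a half-plane bounded by its own line, and lights the points of that half-plane that are visible from some point of the segment. Intruders and search schedules are defined as before.

\begin{theorem}
\TSSP\ is strongly \PSPACE-hard, even for polyhedra of genus 0 whose guards are distinct open edges.
\end{theorem}
\begin{proof}
Let $P$ be the polygon of Theorem~\ref{main}, and let $S$ be a square containing $Q$ in its interior. Put
\[\mathcal P=\bigl(P\times[0,1]\bigr)\cup\bigl(S\times[1,2]\bigr).\]
The holes of $P$ become disjoint dents in the bottom of $\mathcal P$, so $\mathcal P$ has genus 0. Replace each guard $g$ by the open edge $\{g\}\times(0,1)$. Add one guard $\lambda$ on a bottom edge of the box $S\times[1,2]$.

The guard $\lambda$ sees exactly this box. A segment between two points below height 1 stays below height 1. Hence, in that range, the guard replacing $g$ lights exactly the points that project to the beam of $g$. So every planar intruder gives an intruder in $\mathcal P$ at height $\frac12$, and $\mathcal P$ is unsearchable if $P$ is.

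If $P$ is searchable, let $\lambda$ sweep the box from its vertical face down to its bottom. This clears the box, by the argument of Lemma~\ref{sweep}. Then $\lambda$ keeps $S\times\{1\}$ lit while the other guards follow a search schedule for $P$. Any intruder would stay below height 1, and would project to an intruder in $P$.
\end{proof}

\section{Concluding remarks}\label{conclusions}
\subsubsection*{Summary}
Deciding whether vertex guards can search a polygon with holes is strongly \PSPACE-complete, and the shortest search can be exponentially long. In particular, \SSP\ is \NP-hard, and it is not in \NP\ unless $\NP=\PSPACE$. In three dimensions, \PSPACE-hardness holds already in genus 0.

\subsubsection*{Further work}
Our planar reduction needs holes. This is unavoidable for boundary guards, whose success in a polygon without holes is just a matter of coverage~\cite{ssy}. The case of polygons without holes and with guards in the interior, which is the setting of~\cite{ssy}, remains open.

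The construction also uses slanted edges. We do not know whether \SSP\ or \TSSP\ is \PSPACE-hard for orthogonal environments, as their partial versions are~\cite{poly,partial}.

\end{document}
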